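\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6in,8.6in},centering]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\nrm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{assumption}[1]{\par\medskip\noindent\textbf{Assumption (#1).}}{\par\medskip}
\numberwithin{equation}{section}

\title{Discrete profiles for strong shocks in systems of conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

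\begin{document}
\maketitle

\begin{abstract}
We construct discrete shock profiles for moving shocks of arbitrary amplitude in systems of conservation laws, with no arithmetic condition on the speed. The schemes are explicit, conservative and spread the shock over many cells. They include the Lax--Friedrichs scheme at small Courant number and standard discretisations of strictly parabolic systems. We show that every nondegenerate viscous profile of Lax or overcompressive type persists. If it is spectrally stable, then the discrete profile is nonlinearly stable under perturbations of zero mass, uniformly in the mesh. We verify the hypotheses for shocks of every strength in isentropic gas dynamics, with a suitable artificial viscosity.

The proof extends the spectral convergence method of Bates, Chen and Chmaj and of Schouten and Hupkes to a problem that has small divisors and no spectral gap.
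\end{abstract}

\section{Introduction}

This paper is concerned with conservative difference schemes for systems $u_t+f(u)_x=0$ with $u\in\R^d$. The basic example is the Lax--Friedrichs scheme
\begin{equation}\label{LF}
u_j^{n+1}=\tfrac12\big(u_{j+1}^n+u_{j-1}^n\big)-\e\big(f(u_{j+1}^n)-f(u_{j-1}^n)\big),
\qquad \e=\frac{\Delta t}{2\Delta x}.
\end{equation}
We fix a shock $(u_-,u_+,s)$, of any size, that has a nondegenerate profile for the viscous system $u_t+f(u)_x=u_{xx}$. We show that for \emph{every} sufficiently small $\e>0$ the scheme \eqref{LF} has a smooth travelling wave that connects $u_-$ to $u_+$. The central step is a compactness argument that carries resolvent bounds from the viscous system over to the scheme.

\paragraph{Shock capturing}
A discrete shock profile is a solution of a scheme that depends only on $j-\eta n$ and tends to $u_\pm$ as $j-\eta n\to\pm\infty$. Here $\eta$ is the speed of the shock in cells per time step. Such solutions describe how a scheme represents a discontinuity. We refer to Serre's lectures \cite{Se07} for a survey.

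For scalar equations and monotone schemes, profiles of any strength go back to Jennings \cite{Jen}. Systems have no comparison principle, and the general existence theorems are for weak shocks. Majda and Ralston \cite{MR} treated first-order schemes and Michelson \cite{Mic} third-order schemes, in both cases for rational $\eta$. Liu and Yu \cite{LY} constructed weak profiles for Diophantine $\eta$ and proved their stability; see also the earlier stability theorem of Liu and Xin \cite{LX}.

Strong profiles are available in special situations, such as stationary shocks of the Godunov scheme \cite{BGS} and triangular systems \cite{BBJ}. The stability theories that allow large amplitudes, such as \cite{BHSZ} for semidiscrete schemes and \cite{Coe} for fully discrete ones, take the existence and the spectral stability of the profile as hypotheses. To our knowledge, it has remained open whether strong shocks of genuinely coupled systems have discrete profiles at irrational speeds, even Diophantine ones.

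\paragraph{Small divisors}
For irrational $\eta$ the profile equation has incommensurate shifts, so it cannot be read as a finite-dimensional recurrence. As the shock crosses the cells it emits waves along the outgoing characteristics. The $k$-th harmonic is damped only over a distance of order $\operatorname{dist}(k\eta,\Z)^{-2}$. Serre \cite{Se96} observed that profiles cannot in general depend continuously on $\eta$ in the total variation norm, and Baiti, Bressan and Jenssen \cite{BBJ} exhibited the oscillating tails that are responsible.

We measure these tails in $L^2$. Because the scheme is conservative, the amplitude of the $k$-th harmonic carries a factor $\operatorname{dist}(k\eta,\Z)$, which compensates for the slow damping in this norm; see \eqref{key}. Quadratic terms in the tails are then integrable, and integrability is what the linear theory requires of a forcing term. The iteration therefore closes without any loss of derivatives.

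\paragraph{Spectral convergence}
Bates, Chen and Chmaj \cite{BCC} proved that certain lattice operators are invertible near their continuum limit. If a uniform bound fails, one takes normalised approximate kernel elements and shows that a fixed part of their norm stays in a bounded interval. A weak limit then contradicts the known spectrum of the limiting operator. Schouten and Hupkes \cite{SH} developed this idea for singularly perturbed lattice systems, and used a single transfer argument to obtain both the existence and the stability of waves. We follow their plan. Hupkes and Van Vleck \cite{HVV} applied the method to fully discrete reaction--diffusion equations, under a rationality condition on the shifts.

In these works the end states have a spectral gap. Two further steps are needed here. First, bounds on lattice differences give no compactness on the real line, since they do not see oscillations with the period of the lattice. We split an approximate kernel element into lattice harmonics and select one that is again an approximate kernel element, for a rotated spectral parameter. This removes the arithmetic of $\eta$ from the problem. Second, the essential spectrum touches the origin, so the weak limit need not decay. We show that it satisfies a radiation condition, and exclude it with the mass condition of viscous shock theory.

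Several other ingredients are classical. Integrated variables for shocks come from \cite{Goo,MN}, and our hypotheses on the viscous wave come from \cite{MP,ZH}. The treatment of the spectral boundary is a form of the limiting absorption principle \cite{Ag}. Resolvent bounds were used to prove zero-mass stability of strong viscous shocks in \cite{KK}. Norms that are summable in space and square integrable in time are familiar from \cite{KPV}.

\paragraph{Overview}
The results are stated in \S\ref{s:main}. In \S\ref{s:lim} we study the end states and the viscous limit, and in \S\ref{s:transfer} we carry out the spectral convergence argument. The profiles are constructed in \S\ref{s:ex} and their stability is proved in \S\ref{s:stab}. The threshold for $\e$ depends on the shock, so we make no claim about layers that are only a few cells wide. We also do not treat undercompressive shocks, degenerate viscosity matrices, or perturbations with nonzero mass.

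\section{Main Results}\label{s:main}

We study schemes of the form
\begin{equation}\label{scheme}
u_j^{n+1}=u_j^n-F(u_{j-L}^n,\dots,u_{j+L}^n;\e)+F(u_{j-1-L}^n,\dots,u_{j-1+L}^n;\e),
\end{equation}
with states in an open convex set $\Omega\subset\R^d$. We write $\partial_lF$ for the Jacobian of $F(u_{-L},\dots,u_L;\e)$ with respect to $u_l$.

\begin{assumption}{HN1}
The flux $F:\Omega^{2L+1}\times[0,1]\to\R^d$ is $C^\infty$. There are $\eta_0\in\R$ and $f:\Omega\to\R^d$ such that $F(u,\dots,u;\e)=\eta_0u+\e f(u)$.
\end{assumption}

The constant $\eta_0$ accounts for staggered grids. We set
\begin{equation}\label{defB}
\kappa=\tfrac12\eta_0(1-\eta_0),\qquad B(u)=\kappa I-\sum_l l\,\partial_lF(u,\dots,u;0).
\end{equation}
In the variables $y=\e(j-\eta_0n)$ and $t=\e^2n$, the formal limit of \eqref{scheme} is
\begin{equation}\label{visc}
u_t+f(u)_y=\big(B(u)u_y\big)_y .
\end{equation}

For example, if $u$ solves \eqref{LF}, then $\tilde u^n_j=u^n_{2j-n}$ solves \eqref{scheme} with $F=\frac12u_0+\e f(u_0)$. In this case $\eta_0=\frac12$ and $B=\frac18I$. A second example is
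\begin{equation}\label{euler}
F=\tfrac12\nu\e\big(f(u_0)+f(u_1)\big)-\nu B\big(\tfrac12(u_0+u_1)\big)(u_1-u_0).
\end{equation}
This is the centred explicit discretisation of a given system \eqref{visc} with $\Delta y=\e$ and $\Delta t=\nu\e^2$. It has $\eta_0=0$ and the limiting pair $(\nu f,\nu B)$, which differs from $(f,B)$ by a rescaling of time.

Our next two conditions ask for a noncharacteristic viscous shock with stable end states. They involve no smallness, genuine nonlinearity or entropy.

\begin{assumption}{HW1}
There are $s\in\R$ and a smooth function $P:\R\to\Omega$, with distinct limits $P(\pm\infty)=u_\pm\in\Omega$, such that
\[
B(P)P'=f(P)-f(u_-)-s(P-u_-).
\]
We write $K$ for the closure of $P(\R)$.
\end{assumption}

\begin{assumption}{HW2}
The eigenvalues of $B(u)$ have positive real part for $u\in K$. The matrices $A_\pm=Df(u_\pm)-sI$ have real, simple and nonzero eigenvalues. There is $c>0$ such that, for all $\omega\in\R$, the eigenvalues of $i\omega A_\pm+\omega^2B(u_\pm)$ have real part at least $c\omega^2$.
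\end{assumption}

It follows that $B(u_\pm)^{-1}A_\pm$ has no imaginary eigenvalue. Hence $P-u_\pm$ and all its derivatives decay exponentially at $\pm\infty$. We also require the scheme to damp short waves.

\begin{assumption}{HN2}
For $u\in K$ and $0<|\theta|\le\pi$, the matrix
\[
G(u,\theta)=I-(1-e^{-i\theta})\sum_l\partial_lF(u,\dots,u;0)e^{il\theta}
\]
has spectral radius less than one.
\end{assumption}

In the first example $G=\frac12(1+e^{-i\theta})I$, so (HN2) holds. In the second $G=I-4\nu\sin^2(\theta/2)B(u)$, so (HN2) is the usual restriction on $\nu$.

The linearisation of \eqref{visc} about $P$ in the moving frame is the operator $\mathfrak L:H^2\to L^2$ given by
\[
\mathfrak L\phi=\big(B(P)\phi'-\cA\phi\big)',\qquad
\cA\phi=\big(Df(P)-s\big)\phi-\big(DB(P)\phi\big)P'.
\]
Elements of its kernel satisfy $B(P)\phi'=\cA\phi$ and decay exponentially. Let $E_-\subset\C^d$ be spanned by the eigenvectors of $A_-$ with negative eigenvalues, and $E_+$ by those of $A_+$ with positive eigenvalues. These are the outgoing directions.

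\begin{assumption}{HS1}
The operator $\mathfrak L$ has no eigenvalue in $i\R\setminus\{0\}$. If $\phi\in\ker\mathfrak L$ and $r_\pm\in E_\pm$ satisfy $\int\phi=r_+-r_-$, then $\phi=0$ and $r_-=r_+=0$.
\end{assumption}

For a Lax shock with a transverse profile, $\ker\mathfrak L$ is spanned by $P'$. The second part of (HS1) is then the familiar condition $\C^d=E_-\oplus\C(u_+-u_-)\oplus E_+$. For overcompressive shocks it is the corresponding condition on the masses of the family of profiles \cite{ZH}. Note that (HS1) concerns only the viscous wave and allows it to be unstable.

Put $\eta=\eta_0+\e s$ and $F[U](y)=F\big(U(y-L\e),\dots,U(y+L\e);\e\big)$. The functions $u^n_j=U(y_0+\e(j-\eta n))$ solve \eqref{scheme} for all $y_0\in\R$ precisely when
\begin{equation}\label{profile}
U(y-\e\eta)=U(y)-F[U](y)+F[U](y-\e),\qquad y\in\R .
\end{equation}

\begin{theorem}[See \S\ref{s:ex}]\label{t:ex}
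Suppose that (HN1), (HN2), (HW1), (HW2) and (HS1) hold. There are $\e_*>0$ and constants $C_m$ such that, for every $0<\e<\e_*$, equation \eqref{profile} has a smooth solution $U_\e$ with
\[
\nrm{U_\e-P}_{H^m(\R)}\le C_m\e\qquad\text{for all }m\ge0.
\]
In particular, $U_\e(\pm\infty)=u_\pm$.
\end{theorem}

When $s\neq0$, the speeds $\eta$ covered by this theorem fill an interval. Their arithmetic enters only in our description of the tails.

\begin{theorem}[See \S\ref{s:ex}]\label{t:tail}
The profiles of Theorem \ref{t:ex} satisfy
\[
\sup_{y\in\R}\ \sum_{j\in\Z}\big|U_\e(y+\e j)-U_\e(y+\e j-\e)\big|<\infty .
\]
If $\eta$ is rational, or irrational but not a Liouville number, then $U_\e-P\in W^{m,1}(\R)$ for all $m$. In that case $U_\e$ has bounded variation on $\R$.
\end{theorem}

For stability we need one more condition. Together with (HS1), it is the usual spectral stability criterion for viscous shocks \cite{ZH}.

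\begin{assumption}{HS2}
The operator $\mathfrak L$ has no eigenvalue with positive real part.
\end{assumption}

\begin{theorem}[See \S\ref{s:stab}]\label{t:stab}
Suppose in addition that (HS2) holds. There are $\delta,C>0$ such that the following is true for all sufficiently small $\e>0$. Let $y_0\in\R$, let $\varphi:\R\to\R^d$ satisfy $\nrm{\varphi}_{W^{6,1}}\le\delta$, and set
\[
u^0_j=U_\e(y_0+\e j)+\e^{-1}\big[\varphi(y_0+\e j)-\varphi(y_0+\e j-\e)\big].
\]
Then the solution of \eqref{scheme} exists for all $n\ge0$. With $e^n_j=u^n_j-U_\e(y_0+\e(j-\eta n))$ and $\mathsf E_n=\nrm{e^n}_{\ell^\infty}^2+\e\nrm{e^n}_{\ell^2}^2$, we have
\[
\sup_{n\ge0}\mathsf E_n+\e^2\sum_{n\ge0}\mathsf E_n\le C\nrm{\varphi}_{W^{6,1}}^2 .
\]
In particular, $e^n\to0$ in $\ell^2$.
\end{theorem}

For fixed $\e$ this covers every perturbation with $\sum_je^0_j=0$ and $\sum_j(1+|j|)|e_j^0|$ small enough. Indeed, one obtains $\varphi$ by interpolating the partial sums of $\e e^0$ with bump functions.

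For the Lax--Friedrichs scheme, Theorem \ref{t:ex} yields the solutions $u_j^n=U_\e\big(\frac\e2(j-2\e sn)\big)$ of \eqref{LF} announced in the introduction. We conclude with an application in which all the spectral conditions can be checked. Consider isentropic gas dynamics in Lagrangian form,
\[
u=(\tau,w),\qquad f(u)=(-w,p(\tau)),\qquad \Omega=\{\tau>0\},
\]
with a smooth pressure law that has $p'<0<p''$. The shocks that move to the right are given by
\[
0<\tau_-<\tau_+,\qquad s=\Big(\frac{p(\tau_-)-p(\tau_+)}{\tau_+-\tau_-}\Big)^{1/2},\qquad w_--w_+=s(\tau_+-\tau_-).
\]

\begin{corollary}\label{c:gas}
Let $B=\operatorname{diag}(b_1(\tau),b_2)$, with $b_1$ smooth and positive and $b_2>0$ constant. Put $q(\tau)=s^2(\tau_+-\tau)-p(\tau)+p(\tau_+)$ and suppose that
\begin{equation}\label{gas}
b_2\,p''q\le 2s^2b_1|p'|\qquad\text{on }[\tau_-,\tau_+].
\end{equation}
Then (HW1), (HW2), (HS1) and (HS2) hold. In particular, Theorems \ref{t:ex}--\ref{t:stab} apply in the following two cases.
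\begin{itemize}
\item[(i)] Shocks of every strength for $p=\tau^{-\gamma}$ with $\gamma\ge1$, computed by the scheme \eqref{euler} with $b_1(\tau)=(\gamma+1)b_2\tau_+/(2\tau)$ and $2\nu b_1(\tau_-)<1$.
\item[(ii)] Shocks with $\tau_+/\tau_-\le3+2\sqrt2$ for $p=1/\tau$, computed by the Lax--Friedrichs scheme.
\end{itemize}
\end{corollary}

\begin{proof}
We use the phase plane argument of \cite{Gil} and the weight of \cite{MN}. The profile equations are
\[
b_1\tau'=s(\tau_+-\tau)-(w-w_+),\qquad b_2w'=p(\tau)-p(\tau_+)-s(w-w_+).
\]
The region $p(\tau)-p(\tau_+)\le s(w-w_+)\le s^2(\tau_+-\tau)$ between the nullclines is compact and forward invariant. In it we have $w'\le0$ and $0\le sb_1\tau'\le q$. Since $|p'(\tau_+)|<s^2<|p'(\tau_-)|$, the point $u_-$ is a saddle. If $\mu>0$ is its unstable eigenvalue, then the eigenvector has slope $-s-b_1\mu=p'(\tau_-)/(s+b_2\mu)$. This lies strictly between $p'(\tau_-)/s$ and $-s$. One branch of the unstable manifold therefore enters the region and converges monotonically to $u_+$, which gives (HW1).

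Put $\varrho=1/|p'(\tau)|$. The matrix $\operatorname{diag}(1,\varrho)$ symmetrises $Df$, and its product with $B$ is positive definite. This gives (HW2). Since $u_-$ is a saddle, $\ker\mathfrak L$ is spanned by $P'$, whose integral is a nonzero multiple of $(1,-s)$. Moreover, $E_+=\{0\}$ and $E_-$ is spanned by $(1,|p'(\tau_-)|^{1/2})$. The second part of (HS1) follows.

Now let $\mathfrak L\phi=\lambda\phi$ with $\Re\lambda\ge0$ and $\lambda\ne0$. The function $Z=\lambda^{-1}(B\phi'-\cA\phi)$ has $Z'=\phi$, lies in $H^3$, and solves
\[
\lambda Z_1-sZ_1'-Z_2'=(b_1Z_1')',\qquad \lambda Z_2-sZ_2'-\varrho^{-1}Z_1'=b_2Z_2''.
\]
Testing with $(Z_1,\varrho Z_2)$ and taking real parts gives
\[
\Re\lambda\int\big(|Z_1|^2+\varrho|Z_2|^2\big)+\int b_1|Z_1'|^2
+\int\Big(\tfrac s2\varrho'|Z_2|^2+b_2\varrho'\Re(Z_2'\overline{Z_2})+b_2\varrho|Z_2'|^2\Big)=0 .
\]
By \eqref{gas} we have $0\le b_2\varrho'\le2s\varrho$ along the profile, so the last integrand is nonnegative. Hence $Z_1=0$, and then $Z_2=0$. This proves (HS1) and (HS2).

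In case (i), \eqref{gas} follows from $p''/|p'|=(\gamma+1)/\tau$ and $q\le s^2\tau_+$. Condition (HN2) holds because $b_2\le b_1(\tau)\le b_1(\tau_-)$. In case (ii) we have $b_1=b_2$, and \eqref{gas} reads $(\tau-\tau_-)(\tau_+-\tau)\le\tau^2$. This holds when $(\tau_-+\tau_+)^2\le8\tau_-\tau_+$.
\end{proof}

\section{The limiting systems}\label{s:lim}

From now on the hypotheses of Theorem \ref{t:ex} are in force and $\e$ is small. Unless stated otherwise, constants do not depend on $\e$ or on the spectral parameter. We write $\nrm{\cdot}$ for the norm of $L^2(\R)$ and set
\[
SW(y)=W(y+\e),\qquad D=\e^{-1}(I-S^{-1}),\qquad TW(y)=W(y-\e\eta).
\]

The function $F(\cdot\,;0)-\eta_0u_0$ vanishes on the diagonal. It can therefore be written as $\sum_lH_l(u_{-L},\dots,u_L)(u_l-u_{l-1})$ with smooth matrices $H_l$, where $-L<l\le L$. It follows that
\[
F[U]=\eta_0U+\e\Phi[U],\qquad \Phi[U]=F^1(\mathbf U;\e)+\sum_lH_l(\mathbf U)S^lDU,
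\]
where $\mathbf U=(S^lU)_{|l|\le L}$ and $F^1$ is smooth. On the diagonal we have $F^1=f$ and, by \eqref{defB}, $\sum_lH_l=\kappa I-B$.

We expand about the cell average $P_\e(y)=\int_0^1P(y-\e r)\,dr$, writing
\begin{equation}\label{expand}
\Phi[P_\e+v]=\Phi[P_\e]+\sum_l\big(a_lS^lv+c_lS^lDv\big)+N(v),
\end{equation}
where $N$ is the quadratic Taylor remainder. The matrices $a_l(y)$ and $c_l(y)$ have limits $a_l^\pm$ and $c_l^\pm$ at $\pm\infty$. For some $\vartheta>0$ they satisfy
\begin{equation}\label{coef}
|\partial_y^m(a_l-a_l^\pm)|+|\partial_y^m(c_l-c_l^\pm)|\le C_me^{-\vartheta|y|},\qquad \pm y\ge0 .
\end{equation}
As $\e\to0$ they converge uniformly with all derivatives, and
\begin{equation}\label{coeflim}
\sum_la_l\to\cA+sI,\qquad c_l=H_l(P,\dots,P)+O(\e).
\end{equation}

We will take $v=DW$. The operators that govern $W$ are
\[
\cL_z=\e^{-2}\big(zT-I+\eta_0\e D\big)+\sum_l\big(a_lS^lD+c_lS^lD^2\big),\qquad z\in\C,
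\]
which are bounded on $L^2$ for fixed $\e$. Note that $\cL_z=\lambda T+\cL_1$ with $\lambda=\e^{-2}(z-1)$. The condition $|z|>1$ says that $\lambda$ belongs to
\[
\Sigma_\e=\{\lambda\in\C:2\Re\lambda+\e^2|\lambda|^2>0\}.
\]
We write $\cL_z^\pm$ for the operators with the constant coefficients $a_l^\pm$ and $c_l^\pm$. It will be useful to approximate $\eta$ by rational numbers. \emph{In \S\ref{s:lim} and \S\ref{s:transfer} we therefore allow the number $\eta$ in the definition of $T$ to be $\eta_0+\e s'$, for any real $s'$ with $|s'-s|\le\e$.} All bounds are uniform in $s'$.

With $I_j=(j,j+1)$, our norms are
\[
\nrm{W}_X=\sup_j\nrm{W}_{L^2(I_j)}+\nrm{DW}+\nrm{D^2W},\qquad
\nrm{g}_{Y^m}=\sum_j\nrm{g}_{H^m(I_j)},\qquad Y=Y^0 .
\]
We will often use that $\nrm g+\nrm g_{L^1}\le2\nrm g_Y$ and $\nrm{e^{-\vartheta|y|}g}_Y\le C\nrm g$. This section establishes one result for the limits $y\to\pm\infty$ and one for the limit $\e\to0$.

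\begin{proposition}\label{p:far}
For small $\e$ and all $|z|>1$, the operators $\cL_z^\pm$ are invertible on $L^2$, with a bound on the inverse that depends only on $\e$ and $|z|$. In addition, $\nrm{(\cL_z^\pm)^{-1}g}_X\le C\nrm g_Y$ for all $g\in Y$.
\end{proposition}

\begin{proposition}\label{p:visc}
Let $\Re\lambda=0$, or let $\Re\lambda\ge0$ and assume (HS2). Suppose that $Z\in H^1_{\rm loc}$ has $Z'\in L^2$ and solves
\begin{equation}\label{limeq}
\lambda Z+\cA Z'-B(P)Z''=0 .
\end{equation}
If $\lambda\ne0$, then $Z=0$. If $\lambda=0$, then the limits $Z(\pm\infty)$ exist, and $Z=0$ provided that $Z(\pm\infty)\in E_\pm$.
\end{proposition}

\subsection{Properties of the symbol}

Fix a sign $\pm$, and let $G_\e(\theta)$ be defined like $G(u_\pm,\theta)$, with $F(\cdot\,;\e)$ in place of $F(\cdot\,;0)$. The symbol of $\cL_z^\pm$ is $\e^{-2}(ze^{-i\e\eta\xi}-G_\e(\e\xi))$. At $\xi=2\pi k/\e+\omega$ with $k\in\Z$ it equals
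\begin{equation}\label{symbol}
e^{-i\e\eta\omega}\big(\lambda_k+M(\omega)\big),\qquad
\lambda_k=\frac{ze^{-2\pi ik\eta}-1}{\e^2},\qquad
M(\omega)=\frac{I-e^{i\e\eta\omega}G_\e(\e\omega)}{\e^2}.
\end{equation}
Thus $k$ enters only through $\lambda_k$, which lies in $\Sigma_\e$ when $|z|>1$. Taylor expansion with (HN1) and \eqref{defB} gives
\begin{align}
e^{i\eta_0\theta}G(u,\theta)&=I-\theta^2B(u)+O(|\theta|^3),\label{Gexp}\\
M(\omega)&=i\omega(A_\pm+s-s')+\omega^2B(u_\pm)+O\big(\e|\omega|^2+\e|\omega|^3\big),\label{Mexp}
\end{align}
where the second formula holds for complex $|\omega|\le\pi/\e$.

\begin{lemma}\label{l:high}
(i) For $u\in K$, $|\zeta|\ge1$ and $0<|\theta|\le\pi$ we have $|(\zeta-G(u,\theta))^{-1}|\le C\theta^{-2}$.

(ii) Fix $\omega_0>0$. For small $\e$, all $\lambda\in\Sigma_\e$ and real $\omega$ with $\omega_0\le|\omega|\le\pi/\e$, we have $|(\lambda+M(\omega))^{-1}|\le C\omega^{-2}$.
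\end{lemma}

\begin{proof}
If (ii) fails, then along a sequence with $\e\to0$ there are unit vectors $x$ such that $\omega^{-2}(\lambda+M(\omega))x\to0$. The matrices $\omega^{-2}M(\omega)$ are bounded, and hence so are the numbers $\lambda/\omega^2$. Passing to a subsequence, we may assume that
\[
\lambda/\omega^2\to\sigma,\qquad\e\omega\to\theta,\qquad1/\omega\to r,\qquad x\to x_*.
\]
If $\theta\ne0$, then $1+\theta^2\sigma$ is an eigenvalue of $e^{i\eta_0\theta}G(u_\pm,\theta)$ of modulus at least one. This contradicts (HN2). If $\theta=0$, then $\Re\sigma\ge0$, and \eqref{Mexp} gives $(\sigma+irA_\pm+B(u_\pm))x_*=0$. This contradicts (HW2).

Part (i) follows by the same argument. One replaces $\lambda/\omega^2$ by $(e^{i\eta_0\theta}\zeta-1)/\theta^2$, uses \eqref{Gexp} and the compactness of $K$, and takes $r=0$.
\end{proof}

Let $\alpha_1,\dots,\alpha_d$ be the eigenvalues of $A_\pm$, with left eigenvectors $\ell_1,\dots,\ell_d$.

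\begin{lemma}\label{l:low}
There are $\omega_0\in(0,\frac12)$ and $\lambda_*,c>0$ such that the following holds for small $\e$ and $\lambda\in\Sigma_\e$.
\begin{itemize}
\item[(i)] If $|\lambda|\le\lambda_*$, then for $1\le\iota\le d$ there are $\omega_\iota=\omega_\iota(\lambda)\in\C$ and row vectors $\ell_\iota(\lambda)=\ell_\iota+O(|\lambda|)$ with $\ell_\iota(\lambda)(\lambda+M(\omega_\iota))=0$. They satisfy
\begin{equation}\label{root}
c|\lambda|\le|\omega_\iota|\le C|\lambda|\le1,\qquad \operatorname{sign}(\alpha_\iota)\Im\omega_\iota\ge c|\omega_\iota|^2 .
\end{equation}
If $\lambda$ is real, then $\omega_\iota$ is imaginary.
\item[(ii)] Fix $\varpi\in C_c^\infty(-2\omega_0,2\omega_0)$ with $\varpi=1$ on $[-\omega_0,\omega_0]$. For real $\omega$,
\[
\varpi(\omega)\big(\lambda+M(\omega)\big)^{-1}=
\begin{cases}\psi_0(\omega),&|\lambda|>\lambda_*,\\[2pt]
\sum_{\iota=1}^d\psi_\iota(\omega)/(\omega-\omega_\iota),&|\lambda|\le\lambda_*,\end{cases}
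\]
where the matrix functions $\psi_\iota$ are supported in $[-1,1]$ and uniformly bounded in $C^1$.
\item[(iii)] For real $|\omega|\le2\omega_0$ we have $|(\lambda+M(\omega))^{-1}|\le C\e^2/(|1+\e^2\lambda|-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
The eigenvalues of $A_\pm$ are simple, so we can diagonalise $M(\omega)/(i\omega)$ on a fixed disc $\mathbb D$ around the origin. This gives $M=\sum_\iota\mu_\iota\Pi_\iota$, with uniformly bounded analytic eigenvalues and projections, and
\[
\mu_\iota(\omega)=i\alpha\omega+\beta\omega^2+O\big(\e|\omega|^2+|\omega|^3\big),\qquad\alpha=\alpha_\iota+s-s'.
\]
Here $\beta$ is a diagonal entry of $B(u_\pm)$ in the eigenbasis of $A_\pm$. It is real, and it is positive by (HW2).

Suppose that $\omega\in\mathbb D$ and $-\mu_\iota(\omega)\in\Sigma_\e$. Then $\omega\ne0$. For small $\mathbb D$ and $\e$, the definition of $\Sigma_\e$ gives
\[
\alpha\Im\omega+2\beta(\Im\omega)^2\ge\tfrac12\beta|\omega|^2 .
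\]
We may assume that $4\beta|\omega|\le|\alpha|$ on $\mathbb D$, and conclude that $\alpha\Im\omega\ge\frac13\beta|\omega|^2$. In particular $\omega$ is not real. Hence $|1-\e^2\mu_\iota|\le1$ on $\mathbb D\cap\R$, which proves (iii).

After shrinking $\mathbb D$ we have $|\mu_\iota'-i\alpha|\le|\alpha|/2$ on it. For $|\lambda|\le\lambda_*$ with $\lambda_*$ small, the function $\lambda+\mu_\iota$ then has exactly one zero $\omega_\iota$ in $\mathbb D$. The quotient $(\lambda+\mu_\iota(\omega))/(\omega-\omega_\iota)$ is analytic, with modulus between $|\alpha|/2$ and $3|\alpha|/2$. This yields \eqref{root}, and we take $\ell_\iota(\lambda)=\ell_\iota\Pi_\iota(\omega_\iota)$. The scheme is real, so $\mu_\iota(-\bar\omega)=\overline{\mu_\iota(\omega)}$. Uniqueness of the zero now gives the last claim in (i).

Finally, choose $\omega_0$ so small that the disc $|\omega|\le3\omega_0$ lies in $\mathbb D$ and $|\mu_\iota|\le\lambda_*/2$ on it. Part (ii) follows from Cauchy's estimates.
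\end{proof}

\begin{proof}[Proof of Proposition \ref{p:far}]
Invertibility follows from \eqref{symbol}, Lemma \ref{l:high}(ii) and Lemma \ref{l:low}(iii). For the uniform bound we may assume, by linearity and translation invariance, that $g$ is supported in $[0,1]$. Its Fourier transform then satisfies $\nrm{\hat g}_{H^1}\le C\nrm g$. Therefore
\[
\sum_k\gamma_k^2\le C\nrm g^2,\qquad\text{where }\gamma_k=\nrm{\hat g(2\pi k/\e+\cdot)}_{H^1(-1,1)} .
\]
On each band $\xi=2\pi k/\e+\omega$, $|\omega|\le\pi/\e$, we split the inverse symbol using $\varpi(\omega)$ and $1-\varpi(\omega)$. The symbol of $D$ has modulus at most $|\omega|$ there. By Lemma \ref{l:high}(ii), the pieces with $1-\varpi$ add up to a function whose $X$-norm is at most $C\nrm g$.

The remaining part is $W^{\rm low}=\sum_ke^{2\pi iky/\e}w_k$, where
\[
\hat w_k(\omega)=e^{i\e\eta\omega}\varpi(\omega)\big(\lambda_k+M(\omega)\big)^{-1}\hat g(2\pi k/\e+\omega).
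\]
We claim that $\nrm{w_k}_\infty+\nrm{w_k'}\le C\gamma_k$. This is clear if $|\lambda_k|>\lambda_*$. Otherwise $\hat w_k$ is a sum of $d$ terms $\psi/(\omega-\omega_\iota)$ with $\nrm\psi_{H^1}\le C\gamma_k$. The inverse transform of $\psi$ has $L^1$-norm at most $C\gamma_k$. That of $(\omega-\omega_\iota)^{-1}$ is a one-sided decaying exponential, bounded by an absolute constant. This gives the bound on $w_k$. For the derivative, \eqref{root} gives
\begin{equation}\label{key}
\Big\lVert\frac{\omega\,\psi}{\omega-\omega_\iota}\Big\rVert
\le\nrm\psi+\nrm\psi_\infty\Big(\frac{\pi|\omega_\iota|^2}{|\Im\omega_\iota|}\Big)^{1/2}\le C\gamma_k,
\end{equation}
which proves the claim.

Plancherel's theorem now gives $\nrm{DW^{\rm low}}^2+\nrm{D^2W^{\rm low}}^2\le2\sum_k\nrm{w_k'}^2\le C\nrm g^2$. Take a Schwartz function $\chi$ with $|\chi|\ge1$ on $[0,1]$ and with $\hat\chi$ supported in $[-1,1]$. For fixed $j$ the functions $\chi(y-j)e^{2\pi iky/\e}w_k(y)$ have disjoint spectra. Hence $\nrm{W^{\rm low}}^2_{L^2(I_j)}\le C\sum_k\nrm{w_k}_\infty^2\le C\nrm g^2$.
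\end{proof}

\begin{proof}[Proof of Proposition \ref{p:visc}]
The function $\phi=Z'$ is smooth and solves $\mathfrak L\phi=\lambda\phi$. Interior estimates on unit intervals show that $\phi\in H^2$. If $\lambda\neq0$, our assumptions give $\phi=0$, and then $Z=0$ by \eqref{limeq}. If $\lambda=0$, then $\phi\in\ker\mathfrak L$ decays exponentially and $\int\phi=Z(+\infty)-Z(-\infty)$. The second part of (HS1) completes the proof.
\end{proof}

\section{Transfer of resolvent bounds}\label{s:transfer}

We now pass from the limiting systems to $\cL_z$. To treat existence and stability together, we set
\[
\cZ_\e=\{z:|z|>1\}\quad\text{if (HS2) holds},\qquad \cZ_\e=\{z:1<|z|\le1+\e^3\}\quad\text{otherwise}.
\]
In both cases $\cZ_\e$ is invariant under rotations.

\begin{proposition}\label{p:res}
There are $\e_0,C_0>0$ such that, for $0<\e<\e_0$ and $z\in\cZ_\e$, the operator $\cL_z$ is invertible on $L^2$ and $\nrm{\cL_z^{-1}g}_X\le C_0\nrm g_Y$ for all $g\in Y$.
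\end{proposition}

\begin{corollary}\label{c:res}
In this setting, let $m\ge1$ and $g\in Y^m$. Then $W=\cL_z^{-1}g$ lies in $H^m$ and
\[
\nrm{W^{(m)}}_X\le C_0\nrm{g^{(m)}}_Y+C_m\nrm g_{Y^{m-1}} .
\]
\end{corollary}

\begin{proof}
Difference quotients show that $W\in H^m$. The function $\cL_zW^{(m)}-g^{(m)}$ is a sum of derivatives of $a_l$ and $c_l$, multiplied by shifts of $DW^{(i)}$ and $D^2W^{(i)}$ with $i<m$. By \eqref{coef} its $Y$-norm is at most $C_m\sum_{i<m}\nrm{W^{(i)}}_X$. The claim follows by induction.
\end{proof}

\subsection{Strategy}

The main work is the following a priori estimate.

\begin{proposition}\label{p:apriori}
There are $\e_0,C_0>0$ such that $\nrm W_X\le C_0\nrm{\cL_zW}_Y$ whenever $0<\e<\e_0$, $z\in\cZ_\e$, $W\in L^2$ and $\cL_zW\in Y$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p:res}]
Fix $\e$ and $z$. In this proof the constants $C'$ may depend on $\e$ and $z$, but not on $\eta$.

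We first show that $\cL_z$ is bounded below on $L^2$. Apply the $L^2$-bound of Proposition \ref{p:far} to $\mathbf 1_{\{\pm y>R\}}W$. For large $R$ the difference $\cL_z-\cL_z^\pm$ can be absorbed, by \eqref{coef}. Since $\cL_z$ is a finite sum of shifts with bounded coefficients, there is a bounded interval $J$ such that
\[
\nrm W\le C'\big(\nrm{\cL_zW}+\nrm W_{L^2(J)}\big).
\]
Let $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty$ equals one near the origin. The function $\cL_z(\chi_RW)$ is supported in $O(R)$ unit intervals and has norm at most $C'(\nrm{\cL_zW}+R^{-1}\nrm W)$. For large $R$, Proposition \ref{p:apriori} therefore gives
\[
\nrm W_{L^2(J)}\le C'\nrm{\chi_RW}_X\le C'\big(R^{1/2}\nrm{\cL_zW}+R^{-1/2}\nrm W\big).
\]
Taking $R$ large enough, we obtain $\nrm W\le C'\nrm{\cL_zW}$.

Suppose next that $\eta$ is rational, with denominator $q$. Then $\cL_z$ is a direct integral of operators on $\ell^2(y+\e q^{-1}\Z)$, for $0\le y<\e/q$. These depend continuously on $y$ in norm, so each obeys the same lower bound. Up to a compact operator, each equals $\mathbf 1_-\cL_z^-\mathbf 1_-+\mathbf 1_+\cL_z^+\mathbf 1_+$, where $\mathbf 1_\pm$ are the projections onto the two half-lattices. The lattice operators $\cL_z^\pm$ are invertible for every $|z|>1$, and they commute with $\mathbf 1_\pm$ up to finite rank. The fibres of $\cL_z$ are thus Fredholm on the whole connected set $\{|z|>1\}$. Their index is zero, because they are invertible for large $|z|$. For $z\in\cZ_\e$ they are therefore uniformly invertible, and so $\cL_z$ is invertible.

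For irrational $\eta$ and $g\in L^2$, solve $\cL_zW_n=g$ with rational numbers $\eta_n\to\eta$ in place of $\eta$. The sequence $W_n$ is bounded in $L^2$. Translations are strongly continuous, so any weak limit solves $\cL_zW=g$.
\end{proof}

\subsection{Proof of Proposition \ref{p:apriori}}

We begin by showing that the norm of an approximate kernel element cannot escape to infinity, or into oscillations that are seen by $D$.

\begin{lemma}\label{l:loc}
There is $R_0>0$ such that, for small $\e$, $|z|>1$ and $W\in L^2$,
\[
\nrm W_X\le C\big(\nrm{\cL_zW}_Y+\nrm W_{L^2(-R_0,R_0)}\big).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function whose derivative has compact support. In the expression $\cL_z(\chi W)-(T\chi)\cL_zW$, the terms that contain $z$ cancel. The operator $\e^{-2}(-I+\eta_0\e D)$ contributes
\[
\e^{-2}\big[T\chi-(1-\eta_0)\chi-\eta_0S^{-1}\chi\big]W-\e^{-1}\eta_0\big[T\chi-S^{-1}\chi\big]DW .
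\]
Both coefficients are bounded, since $\eta-\eta_0=O(\e)$. The other contributions are bounded multiples of shifts of $W$, $DW$ and $\e D^2W=DW-S^{-1}DW$. Hence
\begin{equation}\label{comm}
\nrm{\cL_z(\chi W)}_Y\le C_\chi\big(\nrm{\cL_zW}_Y+\nrm W_{L^2(J)}+\nrm{DW}_{L^2(J)}\big),
\end{equation}
where $J$ is a bounded interval that contains the unit neighbourhood of $\operatorname{supp}\chi'$.

Suppose that $V$ is supported in $\pm y\ge R$. Then $\nrm{(\cL_z-\cL_z^\pm)V}_Y\le Ce^{-\vartheta R}\nrm V_X$ by \eqref{coef}. We fix $R$ so large that Proposition \ref{p:far} gives $\nrm V_X\le C\nrm{\cL_zV}_Y$.

Suppose instead that $V$ is supported within distance $\delta_1$ of a point $y_1$, and put $u_1=P(y_1)$. The operator
\[
\cL^{u_1}=\e^{-2}(zT-I+\eta_0\e D)+\sum_lH_l(u_1,\dots,u_1)S^lD^2
\]
has symbol $\e^{-2}(ze^{-i\e\eta\xi}-G(u_1,\e\xi))$. By Lemma \ref{l:high}(i) and \eqref{coeflim},
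\[
\nrm{D^2V}\le C\nrm{\cL^{u_1}V}\le C\big(\nrm{\cL_zV}+\nrm{DV}+(\delta_1+\e)\nrm{D^2V}\big).
\]
We fix $\delta_1$ so small that the last term can be absorbed.

Now take a finite partition of unity by functions with supports of these two kinds. With \eqref{comm} we obtain, for a fixed bounded interval $J$,
\[
\nrm W_X\le C\big(\nrm{\cL_zW}_Y+\nrm W_{L^2(J)}+\nrm{DW}_{L^2(J)}\big).
\]
Let $\chi\in C_c^\infty$ be real and equal to one on $J$. For $R_0$ large, summation by parts gives
\[
\nrm{\chi DW}^2=\langle D^*(\chi^2DW),W\rangle\le C\nrm W_X\nrm W_{L^2(-R_0,R_0)}.
\]
Young's inequality completes the proof.
\end{proof}

Multiplication by $e^{2\pi iky/\e}$ preserves the $X$-norm, so bounded sets in $X$ are not precompact in $L^2_{\rm loc}$. The next lemma restores compactness by selecting a single harmonic. We write $J_0=(-R_0-1,R_0+1)$.

\begin{lemma}\label{l:band}
Suppose that Proposition \ref{p:apriori} is false. Then there are $\e_n\to0$, $z_n\in\cZ_{\e_n}$ and $Z_n\in H^1(\R)$ such that
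\[
\nrm{Z_n}_{L^2(J_0)}=1,\qquad \nrm{Z_n'}+\nrm{D^2Z_n}\le C,\qquad\nrm{\cL_{z_n}Z_n}_{L^1}\to0 .
\]
\end{lemma}

\begin{proof}
There is a sequence of triples $(\e,z,W)$ with $z\in\cZ_\e$ and $\nrm W_X=1$, along which $\sigma:=\e+\nrm{\cL_zW}_Y$ tends to zero. We suppress its index. By Lemma \ref{l:loc} we eventually have $\nrm W_{L^2(-R_0,R_0)}\ge2c$, for some fixed $c>0$.

Define
\[
\mathcal MV(y)=\int_0^1V(y-\e r)\,dr,\qquad e_k(y)=e^{-2\pi iky/\e},\qquad Q_kV=\mathcal M^2(e_kV).
\]
Explicitly,
\[
Q_kV(y)=e_k(y)\int_0^1e^{2\pi ikr}\big[rV(y-\e r)+(1-r)V(y-\e r-\e)\big]\,dr .
\]
Parseval's identity in the variable $r$ therefore gives
\begin{equation}\label{pars}
\sum_k|Q_kV(y)|^2=\int_0^1\big|rV(y-\e r)+(1-r)V(y-\e r-\e)\big|^2\,dr .
\end{equation}
The expression inside the modulus equals $V(y-\e r)-\e(1-r)DV(y-\e r)$. For small $\e$ it follows that
\begin{equation}\label{b1}
\Big(\sum_k\nrm{Q_kW}^2_{L^2(J_0)}\Big)^{1/2}\ge\nrm W_{L^2(-R_0,R_0)}-\e\nrm{DW}\ge c .
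\end{equation}
The operators $Q_k$ commute with $S$ and $D$. Since $(\mathcal MV)'=DV$, we also have $(Q_kW)'=\mathcal M(e_kDW)$. Parseval's identity now yields
\begin{equation}\label{b2}
\sum_k\big(\nrm{(Q_kW)'}^2+\nrm{D^2Q_kW}^2\big)\le\nrm{DW}^2+\nrm{D^2W}^2\le1 .
\end{equation}

Next, $Q_kT=e^{-2\pi ik\eta}TQ_k$. With $z^{(k)}=ze^{-2\pi ik\eta}\in\cZ_\e$, this gives
\[
h_k:=\cL_{z^{(k)}}Q_kW=Q_k\cL_zW+\sum_l\big([a_l,Q_k]S^lDW+[c_l,Q_k]S^lD^2W\big).
\]
For fixed $y$ we apply \eqref{pars} to the function $(a_l(y)-a_l)V$. By \eqref{coef},
\[
\sum_k\big|[a_l,Q_k]V(y)\big|^2\le C\e^2e^{-2\vartheta|y|}\int_0^2|V(y-\e r)|^2\,dr,
\]
and the same bound holds for $c_l$. We use Minkowski's inequality, followed by \eqref{pars} and the Cauchy--Schwarz inequality on each $I_j$, to find
\begin{equation}\label{b3}
\Big(\sum_k\nrm{h_k}_{L^1}^2\Big)^{1/2}\le\int\Big(\sum_k|h_k(y)|^2\Big)^{1/2}dy\le C\sigma .
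\end{equation}
Comparing \eqref{b2} and \eqref{b3} with \eqref{b1}, we see that some $k$ satisfies $\nrm{Q_kW}_{L^2(J_0)}>0$ and
\[
\nrm{(Q_kW)'}^2+\nrm{D^2Q_kW}^2+\sigma^{-2}\nrm{h_k}_{L^1}^2\le C\nrm{Q_kW}_{L^2(J_0)}^2 .
\]
We take $z_n=z^{(k)}$ and let $Z_n$ be the normalised function $Q_kW$.
\end{proof}

\begin{lemma}\label{l:weak}
In the setting of Lemma \ref{l:band}, put $\lambda^n=\e_n^{-2}(z_n-1)$. Along a subsequence, $\lambda^n\to\lambda$ and $Z_n\to Z$ locally uniformly, where $Z\ne0$ and the pair $(\lambda,Z)$ satisfies the hypotheses of Proposition \ref{p:visc}.
\end{lemma}

\begin{proof}
The functions $Z_n$ are bounded in $H^1_{\rm loc}$. A subsequence thus converges locally uniformly to a function $Z$ with $Z'\in L^2$ and $\nrm Z_{L^2(J_0)}=1$.

Let $\cL^t$ denote the transpose with respect to the bilinear pairing of row and column vectors. For a smooth row vector $\zeta$, Taylor's formula and \eqref{coeflim} give the locally uniform limit
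\begin{equation}\label{cons}
\cL_1^t\zeta\to s\zeta'-\kappa\zeta''-\big(\zeta(\cA+s)\big)'+\big(\zeta(\kappa-B(P))\big)''=-(\zeta\cA)'-\big(\zeta B(P)\big)''.
\end{equation}
For $\zeta\in C_c^\infty$ we have
\[
\lambda^n\int\zeta\,TZ_n=\int\zeta\,\cL_{z_n}Z_n-\int(\cL_1^t\zeta)Z_n,
\]
and the right-hand side converges. Choosing $\zeta$ with $\int\zeta Z\ne0$ shows that $\lambda^n$ has a limit $\lambda$. Taking $\zeta$ arbitrary then gives \eqref{limeq}. Finally,
\[
2\Re\lambda^n+\e_n^2|\lambda^n|^2=\e_n^{-2}(|z_n|^2-1).
\]
Hence $\Re\lambda\ge0$, with equality if $|z_n|\le1+\e_n^3$.
\end{proof}

For $\lambda=0$, every constant solves \eqref{limeq}. The strict inequality $|z_n|>1$ leaves a trace in the limit that rules out such solutions.

\begin{lemma}\label{l:rad}
If $\lambda=0$ in Lemma \ref{l:weak}, then $Z(\pm\infty)\in E_\pm$.
\end{lemma}

\begin{proof}
Consider $+\infty$, and let $\alpha_\iota<0$ be an eigenvalue of $A_+$. We must show that $\ell_\iota Z(+\infty)=0$. Take a smooth function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $R>0$ and large $n$, Lemma \ref{l:low}(i) allows us to define
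\[
\zeta_n(y)=\chi(y-R)\,e^{-i\omega_\iota(\lambda^n)y}\,\ell_\iota(\lambda^n).
\]
By \eqref{root} we have $\Im\omega_\iota(\lambda^n)<0$. Thus $\zeta_n\in L^2$ and $|\zeta_n|\le C$, uniformly in $n$ and $R$. Using Lemma \ref{l:band}, the bound $\nrm{DZ_n}\le\nrm{Z_n'}$ and \eqref{coef}, we obtain
\[
\Big|\int\big((\cL_{z_n}^+)^t\zeta_n\big)Z_n\Big|=\Big|\int\zeta_n\,\cL_{z_n}^+Z_n\Big|\le C\nrm{\cL_{z_n}Z_n}_{L^1}+Ce^{-\vartheta R}.
\]
By \eqref{symbol}, the operator $(\cL_{z_n}^+)^t$ annihilates $e^{-i\omega_\iota(\lambda^n)y}\ell_\iota(\lambda^n)$. The integrand on the left is therefore supported in $[R-1,R+2]$. On bounded sets, $\zeta_n$ converges to $\chi(\cdot-R)\ell_\iota$ with all derivatives. As in \eqref{cons}, we may pass to the limit and find
\[
\Big|\int\big[\alpha_\iota\chi'(y-R)\,\ell_\iota+\chi''(y-R)\,\ell_\iota B(u_+)\big]Z(y)\,dy\Big|\le Ce^{-\vartheta R}.
\]
Letting $R\to\infty$ gives $\alpha_\iota\ell_\iota Z(+\infty)=0$. At $-\infty$ we use the cutoff $\chi(-y-R)$ and the positive eigenvalues of $A_-$, for which $\Im\omega_\iota(\lambda^n)>0$.
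\end{proof}

\begin{proof}[Proof of Proposition \ref{p:apriori}]
If the estimate fails, Lemmas \ref{l:band}--\ref{l:rad} produce a function $Z\ne0$ that must vanish by Proposition \ref{p:visc}.
\end{proof}

\section{Existence of shock profiles}\label{s:ex}

We return to $\eta=\eta_0+\e s$ and look for a profile of the form $U=P_\e+DW$. Put
\[
\cE=\e^{-1}\Big(F[P_\e]-\int_0^\eta P(\cdot-\e r)\,dr\Big)-\big(f(u_-)-su_-\big).
\]
We have $(T-I)P_\e=-\e D\int_0^\eta P(\cdot-\e r)\,dr$, because both sides equal $-\e\int_0^1\int_0^\eta P'(\cdot-\e r-\e r')\,dr\,dr'$. Together with \eqref{expand}, this gives
\[
(T-I)U+\e DF[U]=\e^2D\big(\cL_1W+N(DW)+\cE\big).
\]
It therefore suffices to solve
\begin{equation}\label{fix}
\cL_zW+N(DW)+\cE=0
\end{equation}
for $z=1$. We solve it for real $z>1$ and then let $z$ decrease to one. Throughout this section we write $[v]_m=\nrm v_{H^m}+\nrm{Dv}_{H^m}$.

\begin{lemma}\label{l:E}
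For every $m$ we have $\nrm{\cE}_{Y^m}\le C_m\e$.
\end{lemma}

\begin{proof}
Taylor's formula gives
\[
\e^{-1}\Big(\eta_0P_\e-\int_0^\eta P(\cdot-\e r)\,dr\Big)=-sP-\kappa P'+O(\e),\qquad
\Phi[P_\e]=f(P)+(\kappa-B(P))P'+O(\e).
\]
Every remainder term contains a derivative of $P$, since $F^1=f$ on the diagonal for all $\e$. The remainders and their derivatives are thus $O(\e e^{-\vartheta|y|})$, after decreasing $\vartheta$ if necessary. The leading terms in $\cE$ cancel by (HW1).
\end{proof}

Write $\mathbf v=(S^lv,S^lDv)_{|l|\le L}$. Then $N(v)(y)=\cN(y,\mathbf v(y))$, where $\cN$ is smooth for $\mathbf v$ in a fixed ball and all its derivatives are bounded uniformly in $y$ and $\e$. Both $\cN$ and $\partial_{\mathbf v}\cN$ vanish at $\mathbf v=0$.

\begin{lemma}\label{l:N}
There are $r_0,C>0$ such that, whenever $[v]_2,[\tilde v]_2\le r_0$,
\[
\nrm{N(v)-N(\tilde v)}_{Y^2}\le C\big([v]_2+[\tilde v]_2\big)[v-\tilde v]_2 .
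\]
If in addition $v\in H^m$ with $m\ge3$, then with the same $C$ we have
\[
\nrm{\partial_y^mN(v)}_Y\le C[v]_2\,[v^{(m)}]_0+C_m\big(1+[v]_{m-1}\big)^m[v]_{m-1}^2 .
\]
\end{lemma}

\begin{proof}
We have $N(v)-N(\tilde v)=\int_0^1\partial_{\mathbf v}\cN(y,\tilde{\mathbf v}+r(\mathbf v-\tilde{\mathbf v}))\,dr\,(\mathbf v-\tilde{\mathbf v})$. Since $H^2(I_j)$ is an algebra, this gives
\[
\nrm{N(v)-N(\tilde v)}_{H^2(I_j)}\le C\big(\nrm{\mathbf v}_{H^2(I_j)}+\nrm{\tilde{\mathbf v}}_{H^2(I_j)}\big)\nrm{\mathbf v-\tilde{\mathbf v}}_{H^2(I_j)} .
\]
The first claim follows from the Cauchy--Schwarz inequality in $j$.

The top-order term in $\partial_y^mN(v)$ is bounded by $C|\mathbf v||\mathbf v^{(m)}|$. Each other term is bounded by a product of between two and $m$ factors $|\mathbf v^{(i)}|$ with $0\le i\le m-1$. At most one of these has order $m-1$, because $2(m-1)>m$. We estimate the factor of highest order in $L^2(I_j)$ and the others in $L^\infty(I_j)$, and sum over $j$ as before.
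\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}]
Let $1<z\le1+\e^3$, and consider the map $\mathcal Tv=-D\cL_z^{-1}(\cE+N(v))$ on real-valued functions. By Proposition \ref{p:res}, Corollary \ref{c:res} and the two lemmas above,
\[
[\mathcal Tv]_2\le C_*\big(\e+[v]_2^2\big),\qquad[\mathcal Tv-\mathcal T\tilde v]_2\le C_*\big([v]_2+[\tilde v]_2\big)[v-\tilde v]_2 .
\]
For small $\e$ the map $\mathcal T$ is thus a contraction of the ball $[v]_2\le2C_*\e$. Let $v_z$ be its fixed point.

The iterates $v_n=\mathcal T^n0$ lie in every $H^m$. Let $m\ge3$ and suppose that $\sup_n[v_n]_{m-1}\le C_{m-1}\e$. The same results then give
\[
[v_{n+1}^{(m)}]_0\le C\e\,[v_n^{(m)}]_0+C_m'\e,
\]
where $C$ does not depend on $m$. We choose $\e_*$ with $C\e_*\le\frac12$. By induction on $m$, we obtain $[v_z]_m\le C_m\e$ for all $m$.

The function $W_z=-\cL_z^{-1}(\cE+N(v_z))$ has $DW_z=v_z$, solves \eqref{fix}, and satisfies
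\begin{equation}\label{unif}
\nrm{W_z^{(m)}}_X+\nrm{\cL_zW_z}_{Y^m}\le C_m\e\qquad\text{for all }m .
\end{equation}
Along a sequence $z\downarrow1$, the functions $W_z$ therefore converge locally uniformly, with all derivatives, to a solution $W$ of \eqref{fix} with $z=1$. Fatou's lemma gives $\nrm{DW}_{H^m}\le C_m\e$. Since $\nrm{P_\e-P}_{H^m}\le C_m\e$, the function $U_\e=P_\e+DW$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tail}]
Here $\e$ is fixed. Constants may depend on it, but not on $z$. Write $1=\chi_-+\chi_+$, with smooth functions $\chi_\pm$ supported in $\pm y\ge-1$. By \eqref{unif} and \eqref{coef}, the functions $h=\cL_z^\pm(\chi_\pm W_z)$ are bounded in every $W^{m,1}$.

For $\rho\in\{1,2\}$ and an integer $n\ge1$, we write
\[
D^\rho(\chi_\pm W_z)=\mathcal K*(1-\partial_y^2)^nh,
\]
where $\mathcal K$ is the convolution kernel of $D^\rho(\cL_z^\pm)^{-1}(1-\partial_y^2)^{-n}$. We bound $\mathcal K$ in $L^1$ by splitting its symbol as in the proof of Proposition \ref{p:far}. The pieces with $1-\varpi$ add up to a function that is bounded in $H^1$, so their kernel is bounded in $L^1$.

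On the $k$-th band we use Lemma \ref{l:low}(ii). The symbol of $D^\rho$ is a smooth multiple of $\omega^\rho$, and $\omega^\rho/(\omega-\omega_\iota)$ differs from $\omega_\iota^\rho/(\omega-\omega_\iota)$ by a polynomial with bounded coefficients. The kernel of $(\omega-\omega_\iota)^{-1}$ has $L^1$-norm $|\Im\omega_\iota|^{-1}$. Altogether,
\[
\nrm{\mathcal K}_{L^1}\le C+C\sum_{k:\,|\lambda_k|\le\lambda_*}(1+k^2)^{-n}\sum_\iota\frac{|\omega_\iota(\lambda_k)|^\rho}{|\Im\omega_\iota(\lambda_k)|} .
\]

For $\rho=2$ the quotients are bounded, by \eqref{root}. Hence $D^2W_z$ is bounded in $W^{1,1}$, and Fatou's lemma gives $DU_\e\in W^{1,1}$. The first claim follows, because $\sum_j|V(y+\e j)|\le\e^{-1}\nrm V_{L^1}+\nrm{V'}_{L^1}$.

Now take $\rho=1$. If $k\eta\in\Z$, then $\lambda_k$ is real and the quotients equal one. Otherwise they are at most $C/|\lambda_k|\le C/\operatorname{dist}(k\eta,\Z)$. Under our assumption on $\eta$, this grows at most polynomially in $k$. For large $n$ the sum is therefore bounded uniformly in $z$. It follows that $DW\in W^{m,1}$ for every $m$.
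\end{proof}

\section{Stability of shock profiles}\label{s:stab}

We now assume (HS2) and write $v=U_\e-P_\e$. For a sequence of functions $V=(V^n)_{n\ge0}$ we put $\dot V^n=\e^{-2}(V^{n+1}-V^n)$. Suppose that
\begin{equation}\label{evol}
T\dot W^n+\cL_1W^n+N(v+DW^n)-N(v)=0,\qquad W^0=\varphi .
\end{equation}
By \eqref{expand}, this says that $TW^{n+1}=W^n-\e(F[U_\e+DW^n]-F[U_\e])$. Applying $D$ and using \eqref{profile}, we see that
\begin{equation}\label{sample}
u^n_j=(U_\e+DW^n)\big(y_0+\e(j-\eta n)\big)
\end{equation}
is the solution in Theorem \ref{t:stab}. It thus suffices to study the autonomous problem \eqref{evol}. We use the norms
\[
|V|_j^2=\e^2\sum_{n\ge0}\nrm{V^n}^2_{H^1(I_j)},\qquad
\nrm V_j=|V|_j+|\dot V|_j,\qquad
\nrm Z_*^2=\sum_j\big(\nrm{DZ}_j^2+\nrm{D^2Z}_j^2\big).
\]

\begin{proposition}\label{p:time}
Suppose that $g^0=0$ and $\sum_j\nrm g_j<\infty$. Then the solution of $T\dot Z^n+\cL_1Z^n=g^n$ with $Z^0=0$ satisfies $\nrm Z_*\le C\sum_j\nrm g_j$.
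\end{proposition}

\begin{proof}
The equation reads $Z^{n+1}=\mathcal GZ^n+\e^2T^{-1}g^n$, where $z-\mathcal G=\e^2T^{-1}\cL_z$. By Proposition \ref{p:res}, the spectral radius of $\mathcal G$ on $L^2$ is at most one. For $|z|>1$, the series $\tilde Z=\sum z^{-n}Z^n$ therefore converges in $L^2$. The series $\tilde g=\sum z^{-n}g^n$ converges in $Y^1$, and $\cL_z\tilde Z=\tilde g$. Corollary \ref{c:res} gives
\[
\nrm{D\tilde Z}_{H^1}+\nrm{D^2\tilde Z}_{H^1}\le C\sum_j\nrm{\tilde g}_{H^1(I_j)} .
\]
We take the $L^2$-norm over the circle $|z|=r$, use Minkowski's inequality and Parseval's identity, and let $r\downarrow1$. The result is
\[
\Big(\sum_j|DZ|_j^2+|D^2Z|_j^2\Big)^{1/2}\le C\sum_j|g|_j .
\]
Since $g^0=0$, we have $\dot Z^0=0$. The same bound thus applies to the pair $(\dot Z,\dot g)$.
\end{proof}

To use this estimate, we turn the initial condition into a forcing term that vanishes at $n=0$. Write \eqref{evol} as $\dot W^n=\Psi(W^n)$, and put $\delta_\varphi=\nrm\varphi_{W^{6,1}}$.

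\begin{lemma}\label{l:init}
If $\delta_\varphi$ is small, there is a sequence $W_0$ with $W_0^0=\varphi$ such that the residual $\mathcal R^n=T(\Psi(W_0^n)-\dot W_0^n)$ satisfies $\mathcal R^0=0$ and
\[
\nrm{W_0}_*+\sum_j\nrm{\mathcal R}_j\le C\delta_\varphi .
\]
\end{lemma}

\begin{proof}
The map $\Psi$ involves only shifts of size $O(\e)$, and $\Psi(0)=0$. By Taylor's formula, each of the operators $D$, $D^2$ and $\e^{-2}(T-I+\eta_0\e D)$ costs at most two derivatives, uniformly in $\e$. Let $J$ be an interval of length between one and two, and let $J'$ be its $\frac14$-neighbourhood. For $m\in\{1,3\}$ and $W,\tilde W$ small in $H^{m+2}(J')$, it follows that
\[
\nrm{\Psi(W)-\Psi(\tilde W)}_{H^m(J)}\le C\nrm{W-\tilde W}_{H^{m+2}(J')} .
\]
Take a smooth function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and set
\[
W_0^n=\chi(\e^2n)\big(\varphi+\e^2n\,\Psi(\varphi)\big).
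\]
Then $\mathcal R^0=0$, and both $W_0^n$ and $\mathcal R^n$ vanish for $\e^2n\ge2$. The Lipschitz bound with $m=3$ controls $W_0$ and its first two time differences in $H^3$. The bound with $m=1$ then controls $\mathcal R$ and $\dot{\mathcal R}$. More precisely,
\[
\nrm{W_0^n}_{H^3(I_j')}+\nrm{\dot W_0^n}_{H^3(I_j')}+\nrm{\mathcal R^n}_{H^1(I_j)}+\nrm{\dot{\mathcal R}^n}_{H^1(I_j)}\le C\nrm\varphi_{H^5(j-1,j+2)}
\]
for all $n$. The claim follows, since $\nrm\varphi_{Y^5}\le C\delta_\varphi$.
\end{proof}

The difference $Z=W-W_0$ must satisfy $Z^0=0$ and
\begin{equation}\label{Zeq}
T\dot Z+\cL_1Z=g(Z):=\mathcal R-\big[N(v+DW_0+DZ)-N(v+DW_0)\big].
\end{equation}

\begin{lemma}\label{l:g}
Suppose that $Z^0=0$ and that $\e$, $\delta_\varphi$ and $\nrm Z_*$ are small. Then $g(Z)^0=0$ and
\[
\sum_j\nrm{g(Z)}_j\le C\delta_\varphi+C\big(\e+\delta_\varphi+\nrm Z_*\big)\nrm Z_* .
\]
\end{lemma}

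\begin{proof}
The first claim is immediate. Put $\langle V\rangle_j=\sup_n\nrm{V^n}_{H^1(I_j)}+|\dot V|_j$. If $\nrm V_j$ is finite, a telescoping sum gives $\sup_n\nrm{V^n}_{H^1(I_j)}^2\le2|V|_j|\dot V|_j$. Hence $\langle V\rangle_j\le C\nrm V_j$. The discrete product rule then yields
\[
\nrm{\Gamma V}_j\le C\langle\Gamma\rangle_j\nrm V_j
\]
for any sequence of matrix functions $\Gamma$.

Let $\mathbf v$, $\mathbf w$ and $\mathbf z$ be the arrays of shifts and differences associated to $v$, $DW_0$ and $DZ$, as in \S\ref{s:ex}. The bracket in \eqref{Zeq} equals $\Gamma\mathbf z$, where
\[
\Gamma=\int_0^1\partial_{\mathbf v}\cN(y,\mathbf v+\mathbf w+r\mathbf z)\,dr .
\]
Composition with $\partial_{\mathbf v}\cN$ is Lipschitz on a small ball of $H^1(I_j)$ and maps zero to zero. Therefore $\langle\Gamma\rangle_j\le C(\langle\mathbf v\rangle_j+\langle\mathbf w\rangle_j+\langle\mathbf z\rangle_j)$. Since $v$ does not depend on $n$ and $[v]_1\le C\e$, we obtain
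\[
\Big(\sum_j\langle\Gamma\rangle_j^2\Big)^{1/2}\le C\big(\e+\delta_\varphi+\nrm Z_*\big).
\]
The Cauchy--Schwarz inequality in $j$ and Lemma \ref{l:init} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stab}]
Start from $Z_{(0)}=0$, and let $Z_{(i+1)}$ solve the linear problem of Proposition \ref{p:time} with forcing $g(Z_{(i)})$. By Lemma \ref{l:g},
\[
\nrm{Z_{(i+1)}}_*\le C_*\delta_\varphi+C_*\big(\e+\delta_\varphi+\nrm{Z_{(i)}}_*\big)\nrm{Z_{(i)}}_* .
\]
For small $\e$ and $\delta_\varphi$, all iterates hence satisfy $\nrm{Z_{(i)}}_*\le2C_*\delta_\varphi$. The term $g(Z)^n$ depends only on $Z^n$, so $Z_{(i)}^n$ is independent of $i$ for $i\ge n$. The iterates thus converge termwise to a global solution $Z$ of \eqref{Zeq}, which obeys the same bound by Fatou's lemma.

The sequence $W=W_0+Z$ solves \eqref{evol} and has $\nrm W_*\le C\delta_\varphi$. In particular,
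\[
\sup_{n\ge0}\nrm{DW^n}_{H^1}^2+\e^2\sum_{n\ge0}\nrm{DW^n}_{H^1}^2\le C\delta_\varphi^2 .
\]
Every $V\in H^1$ satisfies $\nrm V_\infty^2+\e\sum_j|V(y+\e j)|^2\le C\nrm V_{H^1}^2$, uniformly in $y$ and $\e\le1$. The theorem now follows from \eqref{sample}.
\end{proof}

\end{document}
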